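\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcounter{prg}
\newcommand{\prg}[1]{\stepcounter{prg}\par\bigskip\noindent{\bf\theprg.\ #1}}

\newtheorem{teo}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Generators and Del Pezzo bundles\\ in Fano manifolds with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
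Let a torus of rank $k$ act effectively on a Fano manifold of arbitrary
dimension. We prove that at most $3k$ prime divisors are fixed pointwise by
nontrivial one-parameter subgroups, and that in any set of such divisors at
least a third have a common point. Equality in the bound, or a linear relation
among centrally symmetric pairs, forces a bundle structure whose fiber is a
product of Del Pezzo varieties.}

\bigskip

\noindent{\bf Introduction.}
Two of the main general results on smooth toric Fano varieties concern the
generators of the fan. The first describes the effect of central symmetry.
Following Voskresenski\u{\i} and Klyachko \cite{VK} and Ewald \cite{ewald},
Casagrande \cite{cs} showed that linearly dependent pairs of opposite
generators make the variety a bundle in Del Pezzo varieties. The second, also
due to Casagrande \cite{vertices}, is the sharp bound $3n$ for the number of
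generators in dimension $n$.

We show that neither result needs the variety to be toric. Both hold for any
torus acting on any Fano manifold, and in the bound the dimension of the
manifold can be replaced by the rank of the torus.

Let $X$ be a smooth complex Fano variety of dimension $n$, with an effective
action of a torus $T\simeq(\C^*)^k$. Set $N=\Hom(\C^*,T)$ and
$N_{\Q}=N\otimes\Q$. The \emph{source} of $x\in N$ is the connected component
of the fixed locus of $x$ that contains $\lim_{t\to0}x(t)u$ for general
$u\in X$.

\begin{defi}
A primitive element $x\in N$ is a \emph{generator} if its source is a divisor.
This divisor is denoted by $V(x)$, and the set of generators by $G(X)$.
\end{defi}

The $V(x)$ are exactly the prime divisors fixed pointwise by a nontrivial
one-parameter subgroup. For $k=n$ we recover the generators of the fan. We
write $S_3$ for the blow-up of $\pr{2}$ at three non-collinear points, and
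$\iota$ for the pseudo-index of $X$, the least anticanonical degree of a
rational curve. Toric bundles along a subspace are defined in section~2, and
(pseudo) Del Pezzo varieties in section~4.

\begin{thm}[theorems \ref{third}, \ref{bound}, \ref{dp} and \ref{pdp}]
Let $X$ be a Fano manifold with an effective action of $T$, and let
$H\subseteq N_{\Q}$ be a linear subspace of dimension $h>0$.
\begin{enumerate}[$\bullet$]
\item For every $S\subseteq G(X)$, some point of $X$ lies on at least $\#S/3$
of the divisors $V(x)$, $x\in S$.
\item $H$ contains at most $3h$ generators. Equality holds if and only if $X$
is a toric bundle along $H$ over a Fano manifold, with fiber $(S_3)^{h/2}$.
\item If $\iota\geq2$, then $H$ contains at most $h\iota/(\iota-1)$ generators.
Equality holds if and only if $X$ is a toric bundle along $H$ over a Fano
manifold, with fiber a power of $\pr{\iota-1}$.
\end{enumerate}
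Suppose now that $G(X)$ contains exactly $r$ pairs $\{x,-x\}$, and that $H$ is
their span.
\begin{enumerate}[$\bullet$]
\item If $h<r$, then $X$ is a toric bundle over a Fano manifold, with fiber a
product of $r-h$ Del Pezzo varieties.
\item If $H$ contains more than $2h$ generators, then $X$ is isomorphic in
codimension $1$ to a toric bundle over a Fano manifold, with fiber a Del Pezzo
or a pseudo Del Pezzo variety.
\end{enumerate}
\end{thm}

For $h=k=n$, the second and third statements are the smooth case of
\cite[theorem~1]{vertices}. For $k=n$, the last two are in \cite{cs}. As far as
we know, the first statement, and the second one for a proper subspace, are new
even for toric varieties. They say that a third of \emph{any} set of vertices
of a smooth Fano polytope lie on one facet, and that an $h$-dimensional linear
subspace contains at most $3h$ vertices.

The theorem of \cite{vertices} can also be read as the bound $\rho_X\leq2n$ on
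the Picard number. In that form it has been extended to horospherical and
spherical varieties \cite{pasquier,GH} and to Gorenstein toric varieties
\cite{HN}. The companion inequality $\rho_X(\iota-1)\leq n$ has recently been
obtained for all Fano manifolds \cite{mukai}. Our extension is of a different
kind: no dense orbit is assumed, and the bounds do not involve $n$.

The proof in \cite{vertices} works at a facet whose cone contains the sum of
all generators (a \emph{special facet}, in the terminology of \cite{obro}). It
counts the generators at distance one from this facet by means of a lemma of
Nill \cite{nill}. Both ideas are used here. However, the second count is
governed by the number of tangent directions, so in our setting this argument
gives only $2k+n$. To remove $n$, we select a fixed point by minimizing a
non-linear function, which rewards the point for each divisor passing through
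it.

Section 1 studies the weights at the fixed points. Section 2 gives a criterion
for the existence of a toric bundle structure. The bounds are proved in
section 3, and the results on centrally symmetric generators in section 4.

\prg{Fixed points, edges and levels.}
We use the following facts from \cite{BB}. Let $\C^*$ act on a connected smooth
projective variety $Y$, and let $B$ be a component of the fixed locus. Then $B$
is smooth. The \emph{cell} of $B$, formed by the points $u$ with
$\lim_{t\to0}tu\in B$, is an affine bundle over $B$. Its fiber over $p$ is
equivariantly isomorphic to the positive part of the tangent space at $p$, so
its codimension is the number of negative weights. The source is the only
component without negative weights, and the \emph{sink} is the only one without
positive weights. We also recall that $T$ acts faithfully on the tangent space
of $X$ at any fixed point.

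For $p\in X^T$, the \emph{weights at $p$} are the characters
$\beta_1,\dotsc,\beta_n$ of $T$ on the tangent space, counted with
multiplicity and viewed as linear forms on $N$. We set
\[ \mu(p)=-(\beta_1+\cdots+\beta_n),\qquad
Z(p)=\{x\in G(X)\,|\,p\in V(x)\}. \]
The \emph{level} of a generator $x$ at $p$ is the integer
\[ \ell_x(p)=1+\mu(p)(x). \]
These data depend only on the connected component of $X^T$ containing $p$.

An \emph{edge} at $p$ is a curve $C\ni p$ which is the closure of a
one-dimensional orbit. Its normalization is $\pr{1}$, with two fixed points,
mapping to $p$ and to a point $p'\in X^T$. We say that $C$ \emph{ends} at $p'$.
The \emph{weight} of $C$ at $p$ is the tangent weight $\beta\neq0$ of $\pr{1}$
at the first point, and its \emph{degree} is $d=-K_X\cdot C\geq\iota\geq1$.
Since $T$ acts on the fiber of $-K_X$ at $p$ by the character $-\mu(p)$, we have
the standard formula
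\begin{equation}\label{edge}
\mu(p')=\mu(p)+d\beta .
\end{equation}

\begin{lemma}\label{exist}
Every nonzero weight $\beta$ at $p\in X^T$ is the weight of an edge at $p$.
\end{lemma}
\begin{proof}
Let $Y$ be the component through $p$ of the fixed locus of the subgroup
$\ker\beta\subset T$. It is smooth, and $T/\ker\beta\simeq\C^*$ acts on it with
$1$ among the weights at $p$. Identify the fiber over $p$ of the cell with the
positive part of the tangent space, and take the closure of an eigenline of
weight $1$.
\end{proof}

Let $x\in Z(p)$. The subgroup $x$ acts effectively and fixes the smooth divisor
$V(x)$. Hence exactly one of $\beta_1,\dotsc,\beta_n$ is nonzero on $x$, and
its value is $1$. We call it $\alpha_x$; it is the weight of the normal line to
$V(x)$ at $p$.

\begin{lemma}\label{zero}
Let $p\in X^T$.
\begin{enumerate}[(i)]
\item If $x,y\in Z(p)$ are distinct, then $\alpha_x(y)=0$. Thus $Z(p)$ is part
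of a basis of $N$.
\item If $x\in Z(p)$, an edge at $p$ is contained in $V(x)$ unless its weight is
$\alpha_x$. In particular, an edge at $p$ leaves at most one of the divisors
$V(x)$, $x\in Z(p)$.
\item For $x\in G(X)$, we have $\ell_x(p)=0$ if $x\in Z(p)$. Otherwise some
weight at $p$ is negative on $x$, and $\ell_x(p)\geq\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\alpha_x(y)\neq0$, then $\alpha_x=\alpha_y$. So all weights vanish on
$x-y$, and $x=y$.

(ii) Let $C\not\subset V(x)$ be an edge of weight $\beta$, and let $m>0$ be the
order of vanishing of a local equation of $V(x)$ on the normalization, at the
point over $p$. The leading coefficient identifies equivariantly the conormal
line of $V(x)$ with the $m$-th power of the cotangent line of $\pr{1}$. Thus
$\alpha_x=m\beta$, and $m=1$ because $\alpha_x(x)=1$.

(iii) The first assertion is clear. If $p\notin V(x)$, then $p$ is not in the
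source of $x$, so some weight is negative on $x$. By lemma~\ref{exist} and
\eqref{edge}, there is an edge along which $\ell_x$ drops by at least $\iota$.
Since $\ell_x$ takes finitely many values, repeating this step leads to $V(x)$,
where $\ell_x=0$.
\end{proof}

Every $V(x)$ contains a component of $X^T$, so $G(X)$ is finite by (i). The
next lemma plays the role of Nill's lemma in \cite{vertices}.

\begin{lemma}\label{one}
Let $x$ be a generator of level $1$ at $p$, and let $\beta$ be a weight at $p$
with $\beta(x)<0$. Then $\beta(x)=-1$, and every edge at $p$ of weight $\beta$
has degree $1$ and ends in $V(x)$. Moreover, $\beta(y)\geq0$ for every other
generator $y$ of level $1$ at $p$.
\end{lemma}
\begin{proof}
Let $C$ be such an edge, of degree $d$ and ending at $p'$; there is at least
one by lemma~\ref{exist}. From $0\leq\ell_x(p')=1+d\beta(x)$ we get $d=1$,
$\beta(x)=-1$ and $p'\in V(x)$. If also $\beta(y)<0$, then $p'\in V(y)$. As an
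edge at $p'$, the curve $C$ would then leave both $V(x)$ and $V(y)$, against
lemma~\ref{zero}(ii).
\end{proof}

We call two components of $X^T$ \emph{adjacent} if an edge joins them.

\begin{lemma}\label{conn}
The components of $X^T$ are connected under adjacency. For every generator $x$,
the components contained in $V(x)$ are connected under adjacency.
\end{lemma}
\begin{proof}
Let $Y$ be $X$ or $V(x)$, and choose $\xi\in N$ whose fixed locus is $X^T$. At a
fixed point of $Y$ outside the source of $\xi$ in $Y$, some tangent weight of
$Y$ is negative on $\xi$. An edge with this weight lies in $Y$ by
lemma~\ref{zero}(ii), and the value of $\mu$ on $\xi$ decreases along it. After
finitely many steps we reach the source.
\end{proof}

\begin{lemma}\label{min}
Let $s\in N\otimes\R$, and let $p\in X^T$ minimize $\mu(p)(s)$. Then all weights
at $p$ are nonnegative on $s$. Hence $\mu(p)(s)\leq0$, with equality only for
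$s=0$. In particular, $0$ lies in the convex hull of $\mu(X^T)$.
\end{lemma}
\begin{proof}
The first assertion follows from lemma~\ref{exist} and \eqref{edge}. The second
follows by summing over the weights, which span the dual of $N\otimes\R$. The
last one holds because no linear form separates $0$ strictly from $\mu(X^T)$.
\end{proof}

\prg{Toric bundles.}
For a linear subspace $H\subseteq N_{\Q}$, let $T_H\subseteq T$ be the subtorus
with lattice $N\cap H$. The generators for the action of $T_H$ are the elements
of $G(X)\cap H$. This will allow us to replace $T$ by $T_H$.

\begin{defi}
A variety with an action of $T_H$ is a \emph{toric bundle along $H$}, with base
$W$ and fiber $F$, if it is equivariantly isomorphic to $U\times^{T_H}F$, where
$U\to W$ is a principal $T_H$-bundle and $F$ is a smooth toric variety with
torus $T_H$.
\end{defi}

Such a bundle is Zariski locally trivial. If $X$ is one, then $G(X)\cap H$ is
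the set of generators of the fan of $F$. We allow $W$ to be a point, and regard
a point as a Fano manifold.

We say that $p\in X^T$, or its component $B$, is \emph{full} if $\#Z(p)=k$. Then
$Z(p)$ is a basis of $N$, the $\alpha_z$ with $z\in Z(p)$ form the dual basis,
and all other weights at $p$ vanish. The weight of an edge at $p$ is nonzero on
some $z\in Z(p)$, so it equals $\alpha_z$ by lemma~\ref{zero}(ii). We denote by
$\sigma_B$ the cone spanned by $Z(p)$, and by $A_B\simeq\C^k$ the corresponding
affine toric variety.

\begin{lemma}\label{chart}
A full component $B$ has an invariant open neighbourhood $\Omega_B$
equivariantly isomorphic to its normal bundle. Thus
$\Omega_B\simeq U_B\times^TA_B$, where the locus $U_B\subset\Omega_B$ of points
with trivial stabilizer is a principal $T$-bundle over $B$.
\end{lemma}
\begin{proof}
The component $B$ is the source of $\xi=\sum_{z\in Z(p)}z$. Let $\Omega_B$ be
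its cell, which is open. The projection $\Omega_B\to B$ is affine and
$T$-invariant, so it is given by a sheaf of algebras $\mathcal{A}$ graded by the
characters of $T$. The filtration by the powers of the ideal of $B$ is finite on
each weight space, and its associated graded algebra is $\Sym N_{B/X}^{\vee}$.
The $\alpha_z$ are linearly independent, so each character occurs in at most one
symmetric power. Therefore $\mathcal{A}\simeq\Sym N_{B/X}^{\vee}$.
\end{proof}

\begin{prop}\label{glue}
Let $\mathcal{C}_0$ be a nonempty set of components of $X^T$, connected under
adjacency. Let $\mathcal{C}$ consist of these components and of all those
adjacent to them. Suppose that every $B\in\mathcal{C}$ is full. Then:
\begin{enumerate}[(i)]
\item the open set $\Omega=\bigcup_{B\in\mathcal{C}}\Omega_B$ is a toric bundle
$U\times^TF$ over a smooth projective variety $W$, and the maximal cones of the
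fan of $F$ are the $\sigma_B$, $B\in\mathcal{C}$;
\item if $0$ lies in the convex hull of the $\mu(B)$, $B\in\mathcal{C}$, then $W$
is Fano;
\item if all the components of $X^T$ belong to $\mathcal{C}$, then $\Omega=X$,
and both $F$ and $W$ are Fano.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $B\in\mathcal{C}_0$, and suppose that an edge of weight $\alpha_z$ at
$p\in B$ ends in $B'$. We show that $U_B=U_{B'}$.

Let $Y\supset B$ be the component of the fixed locus of the subtorus generated
by $Z(p)\smallsetminus\{z\}$. Any edge of weight $\alpha_z$ at a point of $B$
lies in $Y$ and ends at a full point. At that point the only nonzero tangent
weight of $Y$ is the weight $-\alpha_z$ of the edge. So the edge ends in the
sink of $z$ in $Y$. It follows that all these edges end in $B'$.

By lemma~\ref{chart}, the orbit closure of any $u\in U_B$ contains such an edge,
hence meets $B'$. Since $\Omega_{B'}$ is open and invariant, it contains $u$.
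Thus $U_B\subseteq U_{B'}$. Passing to the quotients we get an open embedding
$B\to B'$, which is surjective because $B$ is projective. So $U_B=U_{B'}$.

By connectedness, $U=U_B$ is the same for all $B\in\mathcal{C}$. Set $W=U/T$;
it is isomorphic to each $B$. The projections $\Omega_B\to W$ agree on $U$, so
they glue to a morphism $\Omega\to W$. A fiber $F$ is a separated variety
covered by the charts $A_B$, which share their open orbit. Hence $F$ is a toric
variety with maximal cones $\sigma_B$. The separated varieties $\Omega$ and
$U\times^TF$ are covered by the same open sets $U\times^TA_B$, so the identity
of $U$ extends to an isomorphism between them.

(ii) For a character $\alpha$, let $L_\alpha$ be the line bundle on $W$
associated to $U$ and $\alpha$. Under $B\simeq W$, adjunction gives
\[ -K_X|_B=-K_W+L_{-\mu(B)} . \]
So $-K_W$ is a convex combination of ample classes.

(iii) Every orbit closure contains a fixed point, so $\Omega=X$. The fiber is
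Fano by adjunction, and the base by (ii) and lemma~\ref{min}.
\end{proof}

By lemma~\ref{conn}, part (iii) applies whenever all fixed points are full.

\prg{The number of generators.}
We prove the first statement of the introduction with arbitrary masses on the
generators. For a function $w$ on $G(X)$ and $S\subseteq G(X)$, we write
$w(S)=\sum_{x\in S}w(x)$.

\begin{teo}\label{third}
Let $X$ be a Fano manifold with an effective action of $T$. For every function
$w\colon G(X)\to\R_{\geq0}$ there is a point $p\in X^T$ such that
\[ w(Z(p))\geq\tfrac13\,w(G(X)). \]
More precisely, set $s=\sum_xw(x)x$. The inequality holds at every $p$ which
minimizes
\[ \Psi(p)=\mu(p)(s)-w(Z(p)). \]
\end{teo}
\begin{proof}
Let $p$ minimize $\Psi$, let $\beta_1,\dotsc,\beta_n$ be the weights at $p$, and
let $Z$, $O$, $R$ be the sets of generators whose level at $p$ is $0$, $1$, and
at least $2$, respectively.

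For $x\in O$, choose an index $i(x)$ with $\beta_{i(x)}(x)<0$. By
lemma~\ref{one}, these indices are distinct. Define
\[
a_i=\begin{cases}w(z)&\text{if }\beta_i=\alpha_z,\ z\in Z,\\
0&\text{otherwise,}\end{cases}\qquad
b_i=\begin{cases}w(x)&\text{if }i=i(x),\ x\in O,\\
0&\text{otherwise.}\end{cases}
\]
Then $\sum_ia_i=w(Z)$ and $\sum_ib_i=w(O)$.

Consider an edge at $p$ of weight $\beta_i$ and degree $d$, ending at $p'$. By
lemma~\ref{zero}(ii), $Z(p')$ contains every $z\in Z$ with
$\alpha_z\neq\beta_i$. By lemma~\ref{one}, it also contains $x$ if $i=i(x)$.
Together with \eqref{edge}, this gives
\begin{equation}\label{step}
0\leq\Psi(p')-\Psi(p)\leq d\,\beta_i(s)+a_i-b_i .
\end{equation}
We claim that
\begin{equation}\label{each}
\beta_i(s)\geq b_i-a_i\qquad\text{for }i=1,\dotsc,n .
\end{equation}
If $\beta_i=0$, both sides vanish. Otherwise an edge as above exists. If
$i=i(x)$ for some $x\in O$, then $d=1$, and \eqref{each} is \eqref{step}. If
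not, $b_i=0$ and $\beta_i(s)\geq-a_i/d\geq-a_i$.

Now add up the inequalities \eqref{each}:
\[ w(O)-w(Z)\leq\sum_i\beta_i(s)=\sum_xw(x)\bigl(1-\ell_x(p)\bigr)
\leq w(Z)-w(R). \]
Hence $w(O)+w(R)\leq2w(Z)$, which is the statement.
\end{proof}

To identify the fibers in the extremal cases we use the toric result
\cite[theorem~1]{vertices}: \emph{if $F$ is a smooth toric Fano variety of
dimension $h$, Picard number $\rho$ and pseudo-index $\iota_F$, then
$\rho\leq2h$, with equality only for $(S_3)^{h/2}$, and
$\rho(\iota_F-1)\leq h$, with equality only for $(\pr{\iota_F-1})^{\rho}$.}
The inequalities below do not depend on it.

\begin{teo}\label{bound}
Let $X$ be a Fano manifold with an effective action of $T$, and let
$H\subseteq N_{\Q}$ be a linear subspace of dimension $h>0$.
\begin{enumerate}[(i)]
\item $\#(G(X)\cap H)\leq3h$, with equality if and only if $X$ is a toric bundle
along $H$ with fiber $(S_3)^{h/2}$.
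\item If $\iota\geq2$, then $\#(G(X)\cap H)\leq h\iota/(\iota-1)$, with equality
if and only if $X$ is a toric bundle along $H$ with fiber
$(\pr{\iota-1})^{h/(\iota-1)}$.
\end{enumerate}
In both cases of equality, the base is Fano.
\end{teo}
\begin{proof}
Replace $T$ by $T_H$, and set $g=\#G(X)$, $w\equiv1$ and $s=\sum_xx$. The
bundles in the statement do give equality. So we have to prove the bounds, and
to construct the bundles when equality holds.

(i) If $p$ minimizes $\Psi$, theorem~\ref{third} and lemma~\ref{zero}(i) give
$g\leq3\,\#Z(p)\leq3h$.

Suppose that $g=3h$. Then every minimizer $p$ is full, and all the inequalities
\eqref{each} are equalities. Any edge at $p$ has weight $\beta_i=\alpha_z$ for
some $z\in Z(p)$, so $a_i=1$ and $\beta_i(s)=b_i-1$. By \eqref{step}, its end
$p'$ satisfies
\[ \Psi(p')-\Psi(p)\leq(d-1)(b_i-1)\leq0 . \]
Thus $p'$ is again a minimizer. By lemma~\ref{conn}, all fixed points are
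minimizers, so they are all full. By proposition~\ref{glue}(iii), $X$ is a toric
bundle with Fano base and Fano fiber. The fiber has dimension $h$ and $3h$
generators, so it is $(S_3)^{h/2}$.

(ii) Let $p$ minimize $\mu(p)(s)$. By lemmas \ref{zero}(iii) and \ref{min},
\[ \iota(g-h)\leq\iota\bigl(g-\#Z(p)\bigr)\leq\sum_x\ell_x(p)
=g+\mu(p)(s)\leq g . \]
This is the bound. In case of equality, every minimizer is full and
$\mu(p)(s)=0$. Then $s=0$ by lemma~\ref{min}, so every fixed point is a
minimizer, and proposition~\ref{glue}(iii) applies again. The fiber has Picard
number $g-h=h/(\iota-1)$ and pseudo-index at least $\iota$. Hence it is
$(\pr{\iota-1})^{h/(\iota-1)}$.
\end{proof}

In particular $\#G(X)\leq3k$, and $\#G(X)\leq3k-1$ if $k$ is odd. These bounds
are attained in every dimension $n\geq k$: take the product of $(S_3)^{k/2}$, or
of $(S_3)^{(k-1)/2}\times\pr{1}$, with any Fano manifold of dimension $n-k$.

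\prg{Centrally symmetric generators.}
Let $x_1,\dotsc,x_m$ be a basis of a lattice of even rank $m=2e\geq2$, and set
$x_0=-x_1-\cdots-x_m$. We recall that a smooth toric Fano variety is determined
by its generators.

\begin{defi}[\cite{VK,ewald}]
The \emph{Del Pezzo variety} $V^m$ is the smooth toric Fano variety with
generators $\pm x_0,\pm x_1,\dotsc,\pm x_m$. The \emph{pseudo Del Pezzo variety}
$\w{V}^m$ is the one with generators $x_0,\pm x_1,\dotsc,\pm x_m$.
\end{defi}

By \cite[section~3]{cs}, the fan of $\w{V}^m$ contains the cones
\begin{equation}\tag{$\star$}\label{cones}
\begin{aligned}
&\langle x_0,x_i,-x_j\rangle_{i\in I,\,j\in J}
&&\text{with }\#I=e-1,\ \#J=e,\\
&\langle x_i,-x_j\rangle_{i\in I,\,j\in J}
&&\text{with }\#I=\#J=e,
\end{aligned}
\end{equation}
where $I,J\subset\{1,\dotsc,m\}$ are disjoint.

From now on, a \emph{pair} is a subset $\{x,-x\}$ of $G(X)$. Since
$\ell_x+\ell_{-x}=2$, there are two possibilities at a fixed point $p$. Either
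$p$ lies on $V(x)$ or on $V(-x)$, and we call the pair \emph{outer} at $p$; or
both $x$ and $-x$ have level $1$, and we call it \emph{inner}. Lemmas
\ref{zero}(i) and \ref{one} give at once:

\begin{lemma}\label{pairs}
A weight at $p$ takes only the values $0,\pm1$ on the elements of the pairs. It
is nonzero on at most one outer pair and on at most one inner pair. If it is
nonzero on an inner pair, then every edge with this weight has degree $1$, and
that pair is outer at its end.
\end{lemma}

\begin{teo}\label{dp}
Let $X$ be a Fano manifold with an effective action of $T$. Suppose that there
are $r$ pairs, spanning a subspace $H$ of dimension $r-a$ with $a>0$. Then
\[ H=H_1\oplus\cdots\oplus H_a\oplus K, \]
where $H_j$ has even dimension $m_j\geq2$ and contains $m_j+1$ pairs, and $K$
contains the remaining $\dim K$ pairs. Moreover, $X$ is a toric bundle along
$H_1\oplus\cdots\oplus H_a$ over a Fano manifold, with fiber
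$V^{m_1}\times\cdots\times V^{m_a}$.
\end{teo}
\begin{proof}
A \emph{circuit} is a minimal linearly dependent set of pairs, one vector being
taken from each pair.

\smallskip

\noindent\emph{Step 1:} let $\pm x_0,\dotsc,\pm x_m$ be a circuit, with span
$H'$. At each fixed point of $T_{H'}$ exactly one of its pairs is inner, and
each of its pairs is inner at some such point. Moreover $m$ is even, and up to
signs $x_0+\cdots+x_m=0$.

\begin{proof}[Proof of step 1]
We work with the torus $T_{H'}$, of rank $m\geq2$. Write $\sum_ic_ix_i=0$, with
all $c_i\neq0$, and let $p$ be a fixed point. Because of this relation, a
nonzero weight at $p$ is nonzero on at least two of the $x_i$. By
lemma~\ref{pairs}, it is nonzero on exactly one outer pair and one inner pair of
the circuit. So the nonzero weights at $p$ are precisely the $\alpha_z$ coming
from the outer pairs.

These weights are linearly independent, and they span the dual of $H'$. Hence
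there are $m$ outer pairs and one inner pair, say $\pm x_0$. Evaluating the
relation on the weight of the $i$-th pair gives $|c_i|=|c_0|$. The $m$ nonzero
weights take the values $\pm1$ on $x_0$, and the sum of these values is
$1-\ell_{x_0}(p)=0$. So $m$ is even.

Finally, let $z=\pm x_i$ belong to $Z(p)$. An edge of weight $\alpha_z$ has
degree $1$ by lemma~\ref{pairs}. So $z$ has level $1$ at its end, and the
$i$-th pair is inner there.
\end{proof}

\noindent\emph{Step 2:} distinct circuits are disjoint.

\begin{proof}[Proof of step 2]
Suppose that two circuits $P\neq P'$ share a pair $\pm x$. By step 1, this pair
is inner along some component of the fixed locus of the torus spanned by $P$.
The component is $T$-invariant, so it contains a point $p\in X^T$. Applying step
1 to both circuits, we see that all the other pairs of $P\cup P'$ are outer at
$p$. They are then linearly independent by lemma~\ref{zero}(i). But eliminating
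$x$ from the relations of $P$ and $P'$ gives a nontrivial relation among them.
\end{proof}

The relations of the circuits span the space of all linear relations among the
pairs. By step 2, there are exactly $a$ circuits, and their spans
$H_1,\dotsc,H_a$ give the required decomposition.

Set $H'=H_1\oplus\cdots\oplus H_a$. By step 1, every fixed point of $T_{H'}$ lies
on $\sum_jm_j=\dim H'$ divisors $V(z)$, with $z$ taken from the circuits. Hence
all these points are full. It also follows that $H'$ contains no other
generator, and that the circuits generate the lattice $N\cap H'$. By
proposition~\ref{glue}(iii), $X$ is a toric bundle along $H'$ with Fano base and
Fano fiber. The fiber has the same generators as
$V^{m_1}\times\cdots\times V^{m_a}$, so it is this product.
\end{proof}

\begin{teo}\label{pdp}
Let $X$ be a Fano manifold with an effective action of $T$. Let
$\pm x_1,\dotsc,\pm x_m$ be linearly independent pairs, with $m\geq2$ and span
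$H'$. Suppose that there is a generator $x_0=-\sum_ic_ix_i$ with all
$c_i\neq0$. Then $m$ is even and $|c_i|=1$ for all $i$. Moreover:
\begin{enumerate}[(i)]
\item if $-x_0\in G(X)$, then $X$ is a toric bundle along $H'$ over a Fano
manifold, with fiber $V^m$;
\item if $-x_0\notin G(X)$, then $X$ is $T_{H'}$-equivariantly isomorphic in
codimension $1$ to a projective toric bundle along $H'$ over a Fano manifold,
with fiber $\w{V}^m$.
\end{enumerate}
\end{teo}

This implies the last statement of the introduction. Indeed, if the span $H$ of
the pairs contains more than $2\dim H$ generators, we can choose a basis of $H$
from the pairs and expand a further generator in it.

\begin{proof}
We replace $T$ by $T_{H'}$, and choose the signs so that all $c_i>0$. In case
(i) the pairs $\pm x_0,\dotsc,\pm x_m$ form a circuit, and everything follows
from step 1 of the previous proof and proposition~\ref{glue}(iii). So we assume
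that $-x_0\notin G(X)$.

\smallskip

\noindent\emph{Step 1:} all $c_i$ are equal to $1$, and there is a fixed point
in $V(x_0)$ at which exactly one of the $m$ pairs is inner.

\begin{proof}[Proof of step 1]
We adapt an argument of \cite[section~3]{cs}. Let $p\in X^T$ and
$S\subseteq Z(p)$, and let $\pm x$ be a pair outside the span of $S$ which is
inner at $p$. Some weight $\beta$ at $p$ is nonzero on
$x-\sum_{z\in S}\alpha_z(x)z$. It differs from all the $\alpha_z$ with $z\in S$,
and $\beta(x)\neq0$. At the end $p'$ of an edge of weight $\beta$, we still have
$S\subseteq Z(p')$, and the pair $\pm x$ is outer.

By repeating this, we find a fixed point where all the $m$ pairs are outer.
Starting in $V(x_0)$, we also find, for each $j$, a fixed point in $V(x_0)$
where all the pairs except the $j$-th are outer. The $j$-th is then inner, by
lemma~\ref{zero}(i). By the same lemma, any $m$ of the vectors $x_0,\dotsc,x_m$
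form a basis of $N$. Hence $c_j=1$.
\end{proof}

Write $\mu_i(p)=\mu(p)(x_i)$ for $i=1,\dotsc,m$. This number is $-1$ on
$V(x_i)$, it is $1$ on $V(-x_i)$, and it is $0$ where the pair is inner. We have
$\ell_{x_0}=1-\sum_i\mu_i$. Let $\mathcal{C}_0$ be the set of components of $X^T$
contained in $V(x_0)$, and define $\mathcal{C}$ as in proposition~\ref{glue}.

\smallskip

\noindent\emph{Step 2:} $m=2e$ is even, all the components in $\mathcal{C}$ are
full, and their cones are exactly those in \eqref{cones}.

\begin{proof}[Proof of step 2]
Let $p\in V(x_0)$ be a fixed point at which only the $j$-th pair is inner. Then
$p$ is full and $\sum_i\mu_i(p)=1$. So $m=2e$ is even, and the vector
$(\mu_1(p),\dotsc,\mu_m(p))$ has $e$ entries equal to $1$, $e-1$ entries equal to
$-1$, and one entry equal to $0$.

All the coordinates of $x_j$ in the basis $Z(p)$ are $\pm1$. So by
lemma~\ref{pairs}, every edge at $p$ has degree $1$, and the $j$-th pair is outer
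at its end $p'$. There are two cases.

If the edge leaves $V(\pm x_i)$, with $i\geq1$, then $p'\in V(x_0)$, and the
entries $\mu_i$ and $\mu_j$ are exchanged. So $p'$ is a point of the same kind as
$p$.

If the edge leaves $V(x_0)$, then $\mu_j(p')=-1$ and the other entries do not
change. So $p'$ is full, with $e$ entries of each sign.

By lemma~\ref{conn}, all the fixed points in $V(x_0)$ are of the same kind as
$p$. The exchanges above produce all the permutations of its entries, and the
assertion follows.
\end{proof}

\noindent\emph{Step 3:} every invariant prime divisor $E\subset X$ meets some
component in $\mathcal{C}$.

\begin{proof}[Proof of step 3]
If $E$ meets $V(x_0)$, the intersection contains a fixed point and we are done.
Otherwise, the general point of $E$ lies in the cell of a component
$B\neq V(x_0)$ of the fixed locus of $x_0$. This cell has codimension $1$ and
closure $E$, so $B\subseteq E$.

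Take $p\in B\cap X^T$. Exactly one weight $\beta$ at $p$ is negative on $x_0$.
Put $\beta(x_0)=-b$, and let $c\geq0$ be the sum of the values of the other
weights on $x_0$. If $c=0$, then $B$ is a divisor and is the source of $-x_0$,
which we have excluded. Hence $\ell_{x_0}(p)=1+b-c\leq b$. By \eqref{edge} and
lemma~\ref{zero}(iii), an edge at $p$ of weight $\beta$ ends in $V(x_0)$. So the
component of $p$ belongs to $\mathcal{C}$.
\end{proof}

By step 2 and proposition~\ref{glue}, $X$ contains an invariant open set
$\Omega=U\times^TF$, where the maximal cones of $F$ are those in \eqref{cones}.
The base $W$ is Fano, because the values of $\mu$ at the components with $e$
entries of each sign come in opposite pairs. By step 3, $X\smallsetminus\Omega$
has codimension at least $2$.

The variety $F$ is open in $\w{V}^m$, and its fan contains all the rays of the
fan of $\w{V}^m$. So $\Omega$ also has a complement of codimension at least $2$
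in $X'=U\times^T\w{V}^m$. Finally $X'$ is projective, because $-K_{X'}$ is ample
relative to $W$.
\end{proof}

\begin{remark}
By the minimax theorem, theorem~\ref{third} provides a probability measure on
$X^T$ that gives mass at least $1/3$ to every divisor $V(x)$. We do not know
whether the integral version holds, namely whether there are always three points
of $X$ such that each $V(x)$ contains one of them. We also stress that for
$k<n$ the divisors $V(x)$ need not span the Picard group. So
theorem~\ref{bound} does not settle the problem of bounding the Picard number of
an arbitrary Fano manifold linearly in its dimension.
\end{remark}

\small
\begin{thebibliography}{Ewa88}

\bibitem[BB73]{BB}
Andrzej Bia{\l}ynicki-Birula.
\newblock Some theorems on actions of algebraic groups.
\newblock {\em Annals of Mathematics}, 98:480--497, 1973.

\bibitem[Cas03]{cs}
Cinzia Casagrande.
\newblock Centrally symmetric generators in toric {F}ano varieties.
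\newblock {\em Manuscripta Mathematica}, 111:471--485, 2003.

\bibitem[Cas06]{vertices}
Cinzia Casagrande.
\newblock The number of vertices of a {F}ano polytope.
\newblock {\em Annales de l'Institut Fourier}, 56:121--130, 2006.

\bibitem[Ewa88]{ewald}
G{\"u}nter Ewald.
\newblock On the classification of toric {F}ano varieties.
\newblock {\em Discrete and Computational Geometry}, 3:49--54, 1988.

\bibitem[GH15]{GH}
Giuliano Gagliardi and Johannes Hofscheier.
\newblock Gorenstein spherical {F}ano varieties.
\newblock {\em Geometriae Dedicata}, 178:111--133, 2015.

\bibitem[HN26]{HN}
Zhuang He and Benjamin Nill.
\newblock Gorenstein toric {F}ano $d$-varieties have {P}icard ranks at most $2d$.
\newblock Preprint arXiv:2611.21074, 2026.

\bibitem[Nil05]{nill}
Benjamin Nill.
\newblock Gorenstein toric {F}ano varieties.
\newblock {\em Manuscripta Mathematica}, 116:183--210, 2005.

\bibitem[{\O}br07]{obro}
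Mikkel {\O}bro.
\newblock An algorithm for the classification of smooth {F}ano polytopes.
\newblock Preprint arXiv:0704.0049, 2007.

\bibitem[Ope26]{mukai}
OpenAI.
\newblock The generalized {M}ukai conjecture.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem[Pas08]{pasquier}
Boris Pasquier.
\newblock Vari{\'e}t{\'e}s horosph{\'e}riques de {F}ano.
\newblock {\em Bulletin de la Soci{\'e}t{\'e} Math{\'e}matique de France},
136:195--225, 2008.

\bibitem[VK85]{VK}
V.~E. Voskresenski{\u{\i}} and A.~A. Klyachko.
\newblock Toroidal {F}ano varieties and root systems.
\newblock {\em Mathematics of the USSR Izvestiya}, 24:221--244, 1985.

\end{thebibliography}
\end{document}
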